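\documentclass[oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\pmb B}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title[Schatten class property of operator-valued commutators]
{A short proof of the Schatten class characterization of operator-valued commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

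\begin{abstract}
We give a short proof of the theorem of Wei and Zhang which characterizes the
Schatten class membership of operator-valued commutators with non-degenerate
singular integrals by a Besov norm of the symbol.

The upper estimate for $p\ge2$ and the lower estimate for all $p>1$ are deduced
from one inequality for operator-valued kernels. That inequality comes from the
arithmetic-geometric mean inequality and the composition of Riesz kernels. No
dyadic representation, paraproduct or median is used.

On the line, for kernels of H\"older exponent $\alpha$, a Whitney decomposition
extends the upper estimate to all $p>\max\{1,2/(1+2\alpha)\}$, and the threshold
$2/(1+2\alpha)$ is sharp. An appendix contains a short independent proof of the
corresponding theorem for semicommutative martingale paraproducts.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Schatten class theory of commutators starts with Hankel operators. Peller
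\cite{Pe80} proved that such an operator lies in $S_p$ exactly when its symbol
lies in a Besov space, and this settles the case of the Hilbert transform.
Janson and Wolff \cite{JW} treated smooth homogeneous kernels on $\R^n$,
$n\ge2$, and discovered that only constant symbols occur for $p\le n$. Rochberg
and Semmes \cite{RS} gave another approach, through nearly weakly orthonormal
sequences. Operator-valued symbols were considered by Pott and Smith \cite{PS}
for the Hilbert transform. Finally, Wei and Zhang \cite{WZ} obtained the
characterization for general non-degenerate singular integrals and symbols with
values in a noncommutative $L_p$-space. The purpose of this article is to prove
their theorem by elementary means.

We begin with the setting. Let $T\in B(L_2(\R^n))$, and suppose that
$Tf(x)=\int K(x,y)f(y)\,dy$ for almost every $x$ outside the support of $f$. We
always assume that for some $0<\alpha\le1$ and $C_K>0$,
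\begin{equation}\label{standard}
\begin{gathered}
|K(x,y)|\le \frac{C_K}{|x-y|^n},\\
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le \frac{C_K|x-x'|^\alpha}{|x-y|^{n+\alpha}}
\quad\text{if } |x-y|>2|x-x'|.
\end{gathered}
\end{equation}
Following \cite{Hy21,WZ}, we call $K$ \emph{non-degenerate} if there is $c_0>0$
such that
\begin{equation}\label{nondeg}
\text{for all $y\in\R^n$ and $r>0$, some $x$ satisfies }\ |x-y|\ge r
\ \text{ and }\ |K(x,y)|\ge\frac1{c_0r^n}.
\end{equation}
The definition in \cite{WZ} also admits $K(x,y)=\Omega(x-y)/|x-y|^n$, with
$\Omega$ homogeneous of degree zero and $\Omega(\theta_0)\ne0$ at a suitable
unit vector $\theta_0$. Such kernels satisfy \eqref{nondeg} with
$x=y+r\theta_0$.

Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace
$\tau$, write $\|\cdot\|_p$ for the norm of $L_p(\M)$, and put
$\N=B(L_2(\R^n))\otimes\M$. For a locally integrable function
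$b:\R^n\to L_p(\M)$, let $C_{T,b}=TM_b-M_bT$, where $M_b$ is left multiplication
by $b$. We write $b\in\B_p=\B_p(\R^n,L_p(\M))$ if
\[
\|b\|_{\B_p}=\bigg(\iint\frac{\|b(x)-b(y)\|_p^p}{|x-y|^{2n}}\,dx\,dy\bigg)^{1/p}<\infty .
\]

The first theorem gives the sufficient condition.

\begin{thm}\label{upper}
Let $1<p<\infty$. Assume that $p\ge2$, or that $n=1$ and
$p>\frac2{1+2\alpha}$. If $b\in\B_p$, then $C_{T,b}\in L_p(\N)$ and
\[
\|C_{T,b}\|_{L_p(\N)}\lesssim_{n,p,\alpha}C_K\|b\|_{\B_p}.
\]
\end{thm}

The second gives the converse.

\begin{thm}\label{lower}
Let $1<p<\infty$, let $K$ be non-degenerate, and let $b:\R^n\to L_p(\M)$ be
locally integrable. If $C_{T,b}\in L_p(\N)$, then
\[
\|b\|_{\B_p}\lesssim_{n,p,\alpha,C_K,c_0}\|C_{T,b}\|_{L_p(\N)}.
\]
If moreover $p\le n$, then $b$ is constant.
\end{thm}

Together they yield the characterization.

\begin{corollary}\label{main}
Let $K$ be non-degenerate, $1<p<\infty$, and $b:\R^n\to L_p(\M)$ locally
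integrable. If $p>n\ge2$, or if $n=1$ and $p>\frac2{1+2\alpha}$, then
$C_{T,b}\in L_p(\N)$ if and only if $b\in\B_p$, and the two norms are
equivalent. If $p\le n$, then $C_{T,b}\in L_p(\N)$ if and only if $b$ is
constant.
\end{corollary}

These statements contain Theorems 1.6 and 1.7 and Corollary 1.8 of \cite{WZ}.
There the one-dimensional range is $p>2/(1+\alpha)$, and the upper bound involves
the $BMO$ norms of $T(1)$ and $T^*(1)$. For scalar symbols the larger range is
due to Hyt\"onen \cite{Hy24}; see also \cite{WZ2} for $\alpha\ge1/2$. Remark
\ref{sharp} shows that the threshold $2/(1+2\alpha)$ cannot be lowered.

Our main tool is the following inequality. For a strongly measurable
$k:\R^n\times\R^n\to L_p(\M)$, put
\[
\|k\|_{X_p}=\bigg(\iint\|k(x,y)\|_p^p\,|x-y|^{n(p-2)}\,dx\,dy\bigg)^{1/p},
\]
and let $X_p$ be the space where this norm is finite.

\begin{thm}\label{kernel}
Let $2\le p<\infty$. Every $k\in X_p$ is the kernel of an operator
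$A_k\in L_p(\N)$, and $\|A_k\|_{L_p(\N)}\lesssim_{n,p}\|k\|_{X_p}$.
\end{thm}

Applied to the kernel of $C_{T,b}$, this is Theorem \ref{upper} for $p\ge2$.
Applied to test kernels, it gives by duality the estimate needed for Theorem
\ref{lower}.

Let us compare this with the existing proofs. In \cite{WZ}, sufficiency is
derived from Hyt\"onen's dyadic representation theorem, together with Schatten
estimates for martingale paraproducts, for their commutators, and for commutators
with dyadic shifts of every complexity. Necessity is derived from the complex
median method, an operator-valued Rochberg--Semmes lemma and adjacent dyadic
systems. The scalar theory on metric spaces \cite{Hy24} and its matrix-weighted
extension \cite{HQ} also use the dyadic representation, and the two-weight
results of \cite{LLSW} use the complex median. None of these tools is needed
here. The results we quote are the basic properties of noncommutative
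$L_p$-spaces and, in one qualitative step, the $L_q$-boundedness of $T$.

Several of our ingredients have predecessors. The closest is the argument of
Janson and Wolff \cite{JW} for scalar symbols and $p>2$, streamlined and extended
in \cite{Hy24,Hy26}. It uses only the size of $K$, and the scalar case of Theorem
\ref{kernel} is implicit in it. It proceeds through Russo's Hausdorff--Young
inequality \cite{Ru}, weak-type mixed norms and real interpolation. We replace
these by a direct computation, which works unchanged for operator-valued kernels.
Expanding an even power of the Schatten norm is a classical device
\cite[Chapter 2]{Si}, also used in \cite{WZ}. The Whitney decomposition and the
testing of an operator on functions localized to cubes come from \cite{RS}, and
the approximation in Lemma \ref{local} is the standard one for singular values of
integral operators \cite{BS}. Lemma \ref{test} is a short form of the absorption
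idea behind Hyt\"onen's approximate weak factorization \cite{Hy21}, combined with
the reduction to scalar functions used in \cite{WZ}. Lemmas \ref{discrete} and
\ref{constant} are variants of known facts; compare \cite{Br,Hy24,WZ}.

The article is organized as follows. Section \ref{s2} fixes notation and contains
two lemmas on the Besov norm. Theorems \ref{kernel}, \ref{upper} and \ref{lower}
are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}, respectively. The
paraproduct theorem \cite[Theorem 1.2]{WZ} is no longer needed for commutators,
but it too has a short proof, which we give in Section \ref{s6}. We do not
discuss the $BMO$ results of \cite{WZ}.

We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on the parameters
indicated in the statement being proved, and $A\approx B$ if also $B\lesssim A$.
The conjugate exponent of $p$ is $p'$.

\section{Preliminaries}\label{s2}

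Let $\D_j$ be the family of half-open dyadic cubes of side length $2^{-j}$, and
$\D=\bigcup_{j\in\Z}\D_j$. The cube of $\D_j$ containing $x$ is $Q_j(x)$. For a
cube $Q$, we denote its side length by $\ell(Q)$, its concentric triple by $3Q$,
and the average of $b$ over it by $b_Q$. A \emph{test function} is a bounded
measurable scalar function with compact support.

\subsection{Noncommutative $L_p$-spaces}
We use H\"older's inequality, trace duality and the Riesz--Thorin theorem for
noncommutative $L_p$-spaces \cite{PX}. The last one applies in particular to the
spaces $L_p(\nu;L_p(\M))=L_p(L_\infty(\nu)\otimes\M)$, $1\le p<\infty$, for any
$\sigma$-finite measure $\nu$.

Inner products are linear in the second variable, and $f\otimes e$ is the
operator $h\mapsto\la e,h\ra f$. For $S\in S_p(L_2(\R^n))$ and
$\lambda\in L_p(\M)$ we write $\lambda\cdot S$ for their tensor product, whose
norm in $L_p(\N)$ is $\|\lambda\|_p\|S\|_{S_p}$. The \emph{coefficients}
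$\la e,Af\ra\in L_p(\M)$ of $A\in L_p(\N)$, $1\le p<\infty$, are defined by
\begin{equation}\label{coeff}
\tau\big(\lambda\la e,Af\ra\big)=(\Tr\otimes\tau)\big((\lambda\cdot f\otimes e)A\big),
\qquad \lambda\in L_{p'}(\M).
\end{equation}
They depend continuously on $A$. An element of $L_p(\N)+L_q(\N)$ is determined by
its coefficients on test functions. We say that $A$ \emph{has kernel} $k$ if $k$
is locally integrable on $\R^{2n}$ and
\[
\la e,Af\ra=\iint\overline{e(x)}\,k(x,y)f(y)\,dx\,dy
\]
for all test functions $e,f$. If $1<p<\infty$ and $E\subset\R^{2n}$ is bounded,
then H\"older's inequality gives
\begin{equation}\label{locint}
\iint_E\|k\|_p\le\|k\|_{X_p}\Big(\iint_E|x-y|^{-n\frac{p-2}{p-1}}\,dx\,dy\Big)^{1/p'},
\end{equation}
and the last integral is finite because $\frac{p-2}{p-1}<1$.

\subsection{The commutator}
By Calder\'on--Zygmund theory \cite[Chapter I]{St}, $T$ and $T^*$ are bounded on
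$L_q(\R^n)$ for $1<q<\infty$. For test functions $e,f$ we set
\begin{equation}\label{form}
\la e,C_{T,b}f\ra=\int\big(\overline{T^*e}\,f-\overline e\;Tf\big)\,b\,dx\in L_p(\M).
\end{equation}
The integral converges if $\|b\|_p^p$ is locally integrable, which is the case
for $b\in\B_p$, and it does not change when a constant is added to $b$. If $e$
and $f$ have disjoint supports, it converges for every locally integrable $b$,
and by Fubini's theorem
\begin{equation}\label{offdiag}
\la e,C_{T,b}f\ra=\iint\overline{e(x)}\,k_b(x,y)f(y)\,dx\,dy,
\qquad k_b(x,y)=K(x,y)\big(b(y)-b(x)\big).
\end{equation}
The statement $C_{T,b}\in L_p(\N)$ means that \eqref{form} gives the coefficients
of an element of $L_p(\N)$. In Theorem \ref{upper} we prove this for all test
functions. In Theorem \ref{lower} we use it only for disjointly supported ones.

\subsection{Besov spaces}
Let $1<p<\infty$ and let $b:\R^n\to L_p(\M)$ be locally integrable. For $Q\in\D$
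put
\[
\omega(Q)=\max\big\{\|b_I-b_Q\|_p:\ I\in\D,\ I\subset3Q,\ \ell(I)=\ell(Q)/2\big\}.
\]

\begin{lemma}\label{discrete}
We have $\|b\|_{\B_p}^p\lesssim_{n,p}\sum_{Q\in\D}\omega(Q)^p$.
\end{lemma}

\begin{proof}
Let $G_i(x)=\sum_{j\ge i}\omega(Q_j(x))$ and
$w_j=(\sum_{Q\in\D_j}\omega(Q)^p)^{1/p}$. Suppose that $x,y$ are Lebesgue points
of $b$ with $2^{-i-1}<|x-y|\le2^{-i}$. Then $Q_{i+1}(y)\subset3Q_i(x)$.
Telescoping the averages of $b$ from $Q_i(x)$ down to $x$, and from $Q_i(x)$
through $Q_{i+1}(y)$ down to $y$, we get $\|b(x)-b(y)\|_p\le2G_i(x)+G_i(y)$.
Hence, by the inequalities of Minkowski and Young,
\[
\|b\|_{\B_p}^p\lesssim\sum_i2^{in}\|G_i\|_{L_p(\R^n)}^p
\le\sum_i\Big(\sum_{j\ge i}2^{-(j-i)n/p}w_j\Big)^p\lesssim\sum_jw_j^p. \qedhere
\]
\end{proof}

\begin{lemma}\label{constant}
If $p\le n$ and $b\in\B_p$, then $b$ is constant almost everywhere.
\end{lemma}

\begin{proof}
Let $\phi(h)=\|b(\cdot+h)-b\|_{L_p(\R^n;L_p(\M))}$, so that
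$\int\phi(h)^p|h|^{-2n}dh<\infty$. For every positive integer $m$, the triangle
inequality gives $\phi(h)\le m\phi(h/m)$. Thus for every $r>0$,
\[
\int_{|h|<r}\frac{\phi(h)^p}{|h|^{2n}}\,dh\le
m^{p-n}\int_{|h|<r/m}\frac{\phi(h)^p}{|h|^{2n}}\,dh\longrightarrow0
\qquad(m\to\infty).
\]
So $\phi=0$ almost everywhere.
\end{proof}

\section{Proof of Theorem \ref{kernel}}\label{s3}

We need the composition formula for Riesz kernels:
\begin{equation}\label{riesz}
|x|^{s-n}*|x|^{t-n}=c_{n,s,t}\,|x|^{s+t-n},\qquad s,t>0,\quad s+t<n.
\end{equation}
Indeed, the convolution converges for $x\neq0$, and it is radial and homogeneous
of degree $s+t-n$.

\begin{proof}[Proof of Theorem \ref{kernel}]
Let first $p$ be an even integer. Let $k$ be a finite sum of kernels
$\lambda\one_Q(x)\one_R(y)$ with $Q,R\in\D$ and $\lambda\in L_p(\M)$, and let
$A_k$ be the corresponding sum of the operators $\lambda\cdot\one_Q\otimes\one_R$.
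Put
\[
\rho(x)=|x|^{n/p-n},\qquad g(x,y)=\frac{\|k(x,y)\|_p+\|k(y,x)\|_p}{\rho(x-y)} .
\]
We expand the trace of $(A_k^*A_k)^{p/2}$ and apply H\"older's inequality in $\M$.
With $x_{p+1}=x_1$, this gives
\begin{align*}
\|A_k\|_{L_p(\N)}^p
&=\int\tau\big(k(x_2,x_1)^*k(x_2,x_3)\cdots k(x_p,x_{p-1})^*k(x_p,x_1)\big)\,dx_1\cdots dx_p\\
&\le\int\prod_{i=1}^pg(x_i,x_{i+1})\prod_{i=1}^p\rho(x_i-x_{i+1})\,dx_1\cdots dx_p .
\end{align*}
The first product is at most $\frac1p\sum_ig(x_i,x_{i+1})^p$, and by cyclic
symmetry the $p$ resulting integrals are equal. In the one with $i=1$, integration
in $x_3,\dots,x_p$ produces the $(p-1)$-fold convolution power of $\rho$, which
is $c|x|^{-n/p}$ by \eqref{riesz}. Since $\rho(x)|x|^{-n/p}=|x|^{-n}$ and
$\rho(x)^{-p}=|x|^{np-n}$, we obtain
\[
\|A_k\|_{L_p(\N)}^p\le c\iint g(x,y)^p|x-y|^{-n}\,dx\,dy\le c\,2^p\|k\|_{X_p}^p .
\]
Such kernels are dense in $X_p$. So $k\mapsto A_k$ extends to a bounded map
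$X_p\to L_p(\N)$, and $A_k$ has kernel $k$ by \eqref{locint}.

The maps obtained for different even $p$ are compatible, because an operator is
determined by its coefficients. Multiplication by $|x-y|^n$ identifies $X_p$ with
$L_p(\nu;L_p(\M))$, where $d\nu=|x-y|^{-2n}dx\,dy$ does not depend on $p$. The
Riesz--Thorin theorem therefore gives the estimate for all $2\le p<\infty$. As
before, $A_k$ has kernel $k$ by density and \eqref{locint}.
\end{proof}

\section{Proof of Theorem \ref{upper}}\label{s4}

Let $b\in\B_p$. The size estimate in \eqref{standard} gives
\begin{equation}\label{kb}
\|k_b\|_{X_p}\le C_K\|b\|_{\B_p}.
\end{equation}
In particular $k_b$ is locally integrable, by \eqref{locint}.

\subsection{The kernel of the commutator}
We first check that the diagonal contributes nothing to $C_{T,b}$.

\begin{lemma}\label{diag}
If $1<p<\infty$ and $b\in\B_p$, then \eqref{offdiag} holds for all test functions
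$e,f$.
\end{lemma}

\begin{proof}
For $j\ge0$, let $Q$ run over the cubes of $\D_j$ that meet the support of $e$.
By \eqref{offdiag},
\[
\la e,C_{T,b}f\ra=\iint_{y\notin3Q_j(x)}\overline{e(x)}\,k_b(x,y)f(y)\,dx\,dy
+\sum_Q\la e\one_Q,C_{T,b}(f\one_{3Q})\ra .
\]
As $j\to\infty$, the integral tends to the integral over $\R^{2n}$. In the $Q$-th
term of the sum we use \eqref{form} with $b-b_Q$ in place of $b$. The scalar
factor there is supported in $3Q$ and has $L_{p'}$-norm $O(|Q|^{1/p'})$. Moreover
$\sum_Q|Q|=O(1)$. By H\"older's and Jensen's inequalities, the norm of the sum is
at most a constant independent of $j$ times
\[
\Big(\sum_Q\int_{3Q}\|b-b_Q\|_p^p\Big)^{1/p}
\le\Big(2^{jn}\sum_Q\iint_{Q\times3Q}\|b(x)-b(y)\|_p^p\,dx\,dy\Big)^{1/p}
\lesssim2^{-jn/p}\|b\|_{\B_p}.
\]
This tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper} for $p\ge2$]
Combine \eqref{kb}, Theorem \ref{kernel} and Lemma \ref{diag}.
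\end{proof}

\subsection{The case $n=1$ and $p<2$}
Now let $n=1$, $1<p<2$ and $\frac1p<\frac12+\alpha$. We normalize $C_K=1$ and
write $P_I$ for multiplication by $\one_I$.

\begin{lemma}\label{block}
Let the rectangles $I_w\times J_w$ be pairwise disjoint, and let $A_w\in L_p(\N)$.
Then
\[
\Big\|\sum_wP_{I_w}A_wP_{J_w}\Big\|_{L_p(\N)}^p\le\sum_w\|A_w\|_{L_p(\N)}^p,
\]
and the series on the left converges whenever the one on the right does.
\end{lemma}

\begin{proof}
For $p=1$ this is the triangle inequality, and for $p=2$ the terms are
orthogonal. Interpolate between the two.
\end{proof}

Let $\W$ be the set of pairs $(Q,R)$ of dyadic intervals of equal length whose
closures are disjoint, while the closures of their parents meet. The squares
$Q\times R$ partition $\{(x,y):x\ne y\}$, and each interval has three partners. On
$Q\times R$ we have $|Q|\le|x-y|\le4|Q|$.

\begin{lemma}\label{local}
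Let $(Q,R)\in\W$, and let $I\subset Q$ and $J\subset R$ be intervals of length
$2^{-m}|Q|$, where $m\ge0$. Then
$\|P_ITP_R\|_{S_p}+\|P_QTP_J\|_{S_p}\lesssim2^{-m/2}$.
\end{lemma}

\begin{proof}
Let $S=P_ITP_R$, and let $E_i$ be the averaging operator for the partition of $I$
into $2^i$ equal intervals. For $x,x'\in I$ and $y\in R$, \eqref{standard} gives
$|K(x,y)|\le|Q|^{-1}$ and $|K(x,y)-K(x',y)|\lesssim|x-x'|^\alpha|Q|^{-1-\alpha}$.
Hence
\[
\|S\|_{S_2}\le2^{-m/2},\qquad\|S-E_iS\|_{S_2}\lesssim2^{-i\alpha}2^{-m/2}.
\]
An operator of rank at most $N$ satisfies
$\|\cdot\|_{S_p}\le N^{1/p-1/2}\|\cdot\|_{S_2}$. Applying this to the terms of
$S=E_0S+\sum_{i\ge1}(E_i-E_{i-1})S$, we get
\[
\|S\|_{S_p}\lesssim2^{-m/2}\sum_{i\ge0}2^{i(1/p-1/2-\alpha)}\lesssim2^{-m/2}.
\]
The same argument applies to the adjoint of $P_QTP_J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper} for $p<2$]
For $I\in\D$ with parent $\tilde I$ and sibling $I'$, put
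$\beta_I=b_I-b_{\tilde I}=\frac12(b_I-b_{I'})$. If $|I|=|J|$ and $|x-y|\le4|I|$
on $I\times J$, then by Jensen's inequality
\[
\|b_I-b_J\|_p^p\le16\iint_{I\times J}\frac{\|b(x)-b(y)\|_p^p}{|x-y|^2}\,dx\,dy .
\]
The squares $Q\times R$, $(Q,R)\in\W$, are pairwise disjoint, and so are the
squares $I\times I'$, $I\in\D$. Therefore
\begin{equation}\label{sums}
\sum_{(Q,R)\in\W}\|b_R-b_Q\|_p^p+\sum_{I\in\D}\|\beta_I\|_p^p\lesssim\|b\|_{\B_p}^p .
\end{equation}

Let $\D^m(Q)$ be the family of dyadic subintervals of $Q$ of length $2^{-m}|Q|$.
For $w=(Q,R)\in\W$ define
\[
A_w=(b_R-b_Q)\cdot P_QTP_R+\sum_{m\ge1}\Big(\sum_{J\in\D^m(R)}\beta_J\cdot P_QTP_J
-\sum_{I\in\D^m(Q)}\beta_I\cdot P_ITP_R\Big).
\]
By Lemmas \ref{block} and \ref{local},
\[
\|A_w\|_{L_p(\N)}\lesssim\|b_R-b_Q\|_p
+\sum_{m\ge1}2^{-m/2}\Big(\sum_{I\in\D^m(Q)\cup\D^m(R)}\|\beta_I\|_p^p\Big)^{1/p}.
\]
For fixed $m$, a given $I$ appears here for at most six pairs $w$. So Minkowski's
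inequality and \eqref{sums} yield
$\sum_w\|A_w\|_{L_p(\N)}^p\lesssim\|b\|_{\B_p}^p$. By Lemma \ref{block},
$A=\sum_wA_w$ converges in $L_p(\N)$, and $\|A\|_{L_p(\N)}\lesssim\|b\|_{\B_p}$.

It remains to identify $A$. The $m$-th partial sum of $A_w$ has kernel
$K(x,y)(b_J-b_I)$ on $I\times J$, for $I\in\D^m(Q)$ and $J\in\D^m(R)$, and zero
outside $Q\times R$. By martingale convergence in $L_1$, the kernel of $A_w$ is
$k_b\one_{Q\times R}$. Since $k_b$ is locally integrable, $A$ has kernel $k_b$.
Thus $A=C_{T,b}$ by Lemma \ref{diag}.
\end{proof}

\begin{remark}\label{sharp}
Theorem \ref{upper} fails for $n=1$ and $1<p\le2/(1+2\alpha)$, even with
$\M=\mathbb C$ and $K$ non-degenerate. The Hardy--Littlewood function
$\varphi(t)=\sum_{m\ge1}m^{-1/2-\alpha}e^{im\log m}e^{imt}$ is H\"older continuous
of order $\alpha$ for $0<\alpha<1$ \cite[Chapter V, \S4]{Zy}. Take
$\chi_1,\chi_2\in C_c^\infty(\R)$, each equal to $1$ on an interval of length
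$2\pi$, with $\operatorname{supp}\chi_2$ strictly to the left of
$\operatorname{supp}\chi_1$. Let $S$ have kernel $\chi_1(x)\varphi(x-y)\chi_2(y)$,
and let $T=H+S$, where $H$ is the Hilbert transform. The kernel of $T$ satisfies
\eqref{standard}. It agrees with that of $H$ for $x<y$, so it satisfies
\eqref{nondeg} too.

Choose $b\in C_c^\infty(\R)\subset\B_p$ equal to $1$ on
$\operatorname{supp}\chi_2$ and to $0$ on $\operatorname{supp}\chi_1$. Then
$C_{T,b}=C_{H,b}+S$, and $C_{H,b}\in S_p$ by Theorem \ref{upper} with $\alpha=1$.
But a compression of $S$ has the singular values $2\pi m^{-1/2-\alpha}$, $m\ge1$,
so $S\notin S_p$.
\end{remark}

\section{Proof of Theorem \ref{lower}}\label{s5}

In this section $1<p<\infty$, $K$ is non-degenerate, and $b:\R^n\to L_p(\M)$ is
locally integrable.

\subsection{Non-degenerate kernels}
As in \cite{Hy21,WZ}, each cube has a companion on which the kernel is nearly
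constant.

\begin{lemma}\label{companion}
For every $Q\in\D$ there are a cube $V_Q$ with $|V_Q|=|Q|$ and a number $\kappa$
with $|\kappa|\gtrsim|Q|^{-1}$ such that, for $x\in V_Q$ and $y\in3Q$,
\[
\ell(Q)\le|x-y|\lesssim\ell(Q),\qquad|K(x,y)/\kappa-1|\le1/6 .
\]
\end{lemma}

\begin{proof}
Let $y_0$ be the centre of $Q$ and $r=L\ell(Q)$, where $L\ge10\sqrt n$. By
\eqref{nondeg} there is $x_0$ with $|x_0-y_0|\ge r$ such that $\kappa=K(x_0,y_0)$
satisfies $|\kappa|\ge1/(c_0r^n)$. The size estimate forces
$|x_0-y_0|\le(c_0C_K)^{1/n}r$. Let $V_Q$ be centred at $x_0$. On $V_Q\times3Q$,
\eqref{standard} gives
$|K(x,y)-\kappa|\lesssim\ell(Q)^\alpha r^{-n-\alpha}\lesssim L^{-\alpha}|\kappa|$,
with constants independent of $L$. Now fix $L$ large.
\end{proof}

\subsection{Testing the commutator}
The next lemma takes the place of the complex median method.

\begin{lemma}\label{test}
For every $Q\in\D$ there are test functions $e_Q,f_Q$ such that
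\begin{equation}\label{ef}
|e_Q|\le|Q|^{-1/2}\one_{V_Q},\qquad|f_Q|\le|Q|^{-1/2}\one_{3Q},
\end{equation}
and $\omega(Q)\lesssim\|\la e_Q,C_{T,b}f_Q\ra\|_p$.
\end{lemma}

\begin{proof}
Write $U=3Q$ and $V=V_Q$. Choose $I$ attaining the maximum in $\omega(Q)$, and
$\lambda\in L_{p'}(\M)$ of norm at most one with
$\tau(\lambda(b_I-b_Q))=\omega(Q)$. Consider the scalar functions
$g=\tau(\lambda b)$ and $D(x,y)=g(y)-g(x)$, and put
\[
\delta=\fint_V\fint_U|D|\,dy\,dx,\qquad
s=\sup_{|e|\le\one_V,\ |f|\le\one_U}
\bigg|\fint_V\fint_U\overline{e(x)}\,\frac{K(x,y)}{\kappa}\,D(x,y)f(y)\,dy\,dx\bigg| .
\]
Both are finite. Replacing $K/\kappa$ by $1$ changes the last integral by at most
$\delta/6$. We do this, take one of $e,f$ to be the indicator of its cube, and
optimize over the other. This gives
\[
\fint_U|g-g_V|\le s+\frac\delta6,\qquad\fint_V|g-g_U|\le s+\frac\delta6,
\qquad\text{and hence}\quad|g_U-g_V|\le s+\frac\delta6 .
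\]
Since $D(x,y)=(g(y)-g_V)+(g_V-g_U)+(g_U-g(x))$, it follows that
$\delta\le3s+\delta/2$, that is, $\delta\le6s$. Therefore
\[
\omega(Q)=|g_I-g_Q|\le(6^n+3^n)\fint_U|g-g_V|\lesssim s .
\]
Take $e,f$ attaining at least half of the supremum $s$. By \eqref{offdiag},
\[
s\le\frac{2\,|\tau(\lambda\la e,C_{T,b}f\ra)|}{|\kappa|\,|U|\,|V|}
\lesssim\frac{\|\la e,C_{T,b}f\ra\|_p}{|Q|}.
\]
So $e_Q=|Q|^{-1/2}e$ and $f_Q=|Q|^{-1/2}f$ have the required properties.
\end{proof}

The sum over $Q$ is controlled by Theorem \ref{kernel}.

\begin{lemma}\label{dual}
If $e_Q,f_Q$ satisfy \eqref{ef} and $A\in L_p(\N)$, then
$\sum_{Q\in\D}\|\la e_Q,Af_Q\ra\|_p^p\lesssim\|A\|_{L_p(\N)}^p$.
\end{lemma}

\begin{proof}
By \eqref{coeff} and duality, it suffices to prove the case $q=p'$ of
\[
\Big\|\sum_Q\lambda_Q\cdot f_Q\otimes e_Q\Big\|_{L_q(\N)}^q\lesssim\sum_Q\|\lambda_Q\|_q^q,
\qquad1\le q<\infty,
\]
for finitely supported $(\lambda_Q)\subset L_q(\M)$. For $q=1$ this is the triangle
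inequality. Let $q\ge2$. The $Q$-th term has its kernel supported in
$3Q\times V_Q$, where $|x-y|\approx\ell(Q)$. These rectangles have bounded
overlap, since a point $(x,y)$ meets boundedly many scales and at most $3^n$
rectangles of each scale. Thus the kernel $k$ of the sum satisfies
\[
\|k\|_{X_q}^q\lesssim\sum_Q\|\lambda_Q\|_q^q\,|Q|^{-q}\,|Q|^{q-2}\,|Q|^2
=\sum_Q\|\lambda_Q\|_q^q,
\]
and Theorem \ref{kernel} applies. The case $1<q<2$ follows by interpolation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
By Lemmas \ref{discrete}, \ref{test} and \ref{dual},
\[
\|b\|_{\B_p}^p\lesssim\sum_{Q\in\D}\omega(Q)^p
\lesssim\sum_{Q\in\D}\|\la e_Q,C_{T,b}f_Q\ra\|_p^p\lesssim\|C_{T,b}\|_{L_p(\N)}^p .
\]
If $p\le n$, then $b$ is constant by Lemma \ref{constant}.
\end{proof}

Corollary \ref{main} follows, since $C_{T,b}=0$ for constant $b$.

\section{Appendix: martingale paraproducts}\label{s6}

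This section is independent of the preceding ones. Let $n=1$ and $d\ge2$, and let
$I$ run over the $d$-adic intervals of $\R$. Let $(h_I^i)_{I,\,1\le i<d}$ be the
$d$-adic Haar basis used in \cite{WZ}. It is an orthonormal basis of $L_2(\R)$,
and $h_I^i$ has mean zero, is constant on the children of $I$, and has modulus
$u_I=|I|^{-1/2}\one_I$. For $\tau$-measurable operators $b_I^i$, put
$\lambda_{I,i}=|I|^{-1/2}b_I^i$. The martingale paraproduct with these Haar
coefficients is
\[
\pi_b=\sum_{I,i}\lambda_{I,i}\cdot h_I^i\otimes u_I .
\]
The following is \cite[Theorem 1.2]{WZ}. The scalar case is due to Chao and Peng
\cite{CP}, and the case $d=2$, $\M=B(\mathcal H)$ to Pott and Smith \cite{PS}. We
obtain both directions from one decomposition. Thinning out the generations for
the lower bound is Peller's device \cite{Pe03}, used in the same way in
\cite{PS,WZ}.

\begin{thm}\label{para}
Let $0<p<\infty$. Then $\pi_b\in L_p(\N)$ if and only if
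$\sum_{I,i}\|\lambda_{I,i}\|_p^p<\infty$, and
$\|\pi_b\|_{L_p(\N)}^p\approx_{d,p}\sum_{I,i}\|\lambda_{I,i}\|_p^p$.
\end{thm}

\begin{proof}
Discarding some of the coefficients multiplies $\pi_b$ on the left by a
projection, and so does not increase its norm. In particular, $\pi_b\in L_p(\N)$
forces $\lambda_{I,i}\in L_p(\M)$. It therefore suffices to prove the norm
equivalence for finitely supported families in $L_p(\M)$. Put $q=p/2$,
$a_I=\sum_i|\lambda_{I,i}|^2$ and
$\sigma=\sum_I\|a_I\|_q^q\approx\sum_{I,i}\|\lambda_{I,i}\|_p^p$.

Let $v_{I,j}$ be the projection of $u_I$ onto the span of the Haar functions of
the $j$-th ancestor $I^{(j)}$. Then $u_I=\sum_{j\ge1}v_{I,j}$ and
$\|v_{I,j}\|_{L_2}^2=(d-1)d^{-j}$. Accordingly $\pi_b=\sum_{j\ge1}\pi_j$, where
\[
\pi_j=\sum_{I,i}\lambda_{I,i}\cdot h_I^i\otimes v_{I,j},\qquad
\pi_j^*\pi_j=\sum_J\ \sum_{I:\,I^{(j)}=J}a_I\cdot v_{I,j}\otimes v_{I,j}.
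\]
The blocks belonging to different $J$ have orthogonal supports, and each block is
a sum of $d^j$ positive operators. For positive $x_1,\dots,x_m$ we have
\[
m^{-1}\sum_l\|x_l\|_q^q\le\Big\|\sum_lx_l\Big\|_q^q\le m^{\max\{q-1,0\}}\sum_l\|x_l\|_q^q .
\]
Hence
\begin{equation}\label{pij}
\|\pi_j\|_{L_p(\N)}^p\lesssim d^{-j\min\{q,1\}}\sigma,\qquad
\|\pi_1\|_{L_p(\N)}^p\gtrsim\sigma .
\end{equation}
With $t=\min\{p,1\}$, the functional $\|\cdot\|_{L_p(\N)}^t$ is subadditive.
Summing the first estimate over $j$ gives $\|\pi_b\|_{L_p(\N)}^p\lesssim\sigma$.

For the converse, suppose first that $\lambda_{I,i}=0$ unless the generation of
$I$ is congruent to $r$ modulo $N$. Let $P$ be the projection onto the span of the
Haar functions whose generation is congruent to $r-1$. Then
$\pi_bP=\sum_{m\ge0}\pi_{1+mN}$. If $N=N(d,p)$ is large enough, \eqref{pij} gives
\[
\|\pi_b\|_{L_p(\N)}^t\ge\|\pi_1\|_{L_p(\N)}^t-\sum_{m\ge1}\|\pi_{1+mN}\|_{L_p(\N)}^t
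\gtrsim\sigma^{t/p}.
\]
In general, apply this to the coefficients in each of the $N$ residue classes and
add the results.
\end{proof}

\end{document}
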